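\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\newcommand{\ZG}{\mathbb{Z}G}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\quad}

\title{Realizing Novikov complexes by ordinary handle theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sch\"utz's realization theorem. It states that for a
controlled 1-connected cohomology class on a closed manifold of dimension
$n\geq 6$, every chain complex in degrees $2$ to $n-2$ of the correct simple
homotopy type is the Novikov complex of a closed 1-form, up to an isomorphism
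arbitrarily close to the identity. We perform all handle slides and Whitney
moves on an ordinary Morse function. The closed 1-form appears only at the end,
when all superfluous critical points are cancelled at once, and its Novikov
complex is computed exactly.

\medskip\noindent\textbf{AMS Classification}\quad 57R70; 57R65, 57Q10, 20J05

\noindent\textbf{Keywords}\quad Closed 1-form, Novikov complex, controlled
connectivity, Whitney trick
\end{abstract}

\section{Introduction}

The invariants $\Sigma^k(G)$ of Bieri, Neumann, Strebel and Renz \cite{BNS,BR}
record how highly connected a group $G$ is in the direction of a homomorphism
$\chi:G\to\R$. In the language of Bieri and Geoghegan \cite{BG}, $\chi$ is
controlled 1-connected, or $CC^1$, when both $\chi$ and $-\chi$ belong to the
homotopical invariant $\Sigma^2(G)$. We recall a direct definition in
Section~\ref{s:cc}.

If $G$ is the fundamental group of a closed manifold $M$, then $\chi$ is the
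period homomorphism of a class $\alpha\in H^1(M;\R)$. A Morse form $\omega$ in
this class and a transverse gradient $w$ determine the Novikov complex
$C_*(\omega,w)$, which goes back to \cite{No}. It is free over the Novikov ring
$\Lambda=\widehat{\ZG}_\chi$, with one generator for each zero of $\omega$.
Sch\"utz \cite[Th.1.2]{Sc} showed that for a $CC^1$ class one can prescribe
this complex almost at will.

\begin{theo}\label{main}
Let $M$ be a closed connected smooth manifold of dimension $n\geq 6$, and
suppose that $\alpha\in H^1(M;\R)$ is $CC^1$. Let $D_*$ be a finitely generated
free based $\Lambda$-complex, concentrated in degrees $2,\dots,n-2$ and simple
chain homotopy equivalent to $\Lambda\otimes_{\ZG}C^\Delta_*(\tilde M)$. Then
for every $L<0$ there are a Morse form $\omega$ representing $\alpha$, a
transverse $\omega$-gradient $w$, and a simple chain isomorphism
$\varphi:D_*\to C_*(\omega,w)$ whose matrices are $\varphi_i=I-A_i$ with
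$\|A_i\|<\exp L$.
\end{theo}

Here $C^\Delta_*(\tilde M)$ comes from a smooth triangulation of $M$. The case
$D_*=0$ is Latour's existence theorem for nonsingular closed 1-forms \cite{La}.
Pajitnov \cite{Pa} proved a version for circle valued functions, and Sharko
\cite{Sh} one for real valued functions. By Damian \cite{Da} the hypothesis
$CC^1$ cannot be dropped.

The proof in \cite{Sc}, which is the only proof of the full statement known to
us, works with Morse forms throughout. Their level sets need not be compact, so
births, handle slides, Whitney moves and cancellations each need a version with
error terms. The errors are followed through an induction on the degree by
means of comparison maps between Novikov complexes, whose torsion must be
known, and the top two degrees require a further argument.

We avoid all of this by staying with a real valued Morse function. The argument
has three parts.
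\begin{enumerate}
\item After stabilization, a simple equivalence over $\Lambda$ is given by
elementary matrices. Their truncations lie over $\ZG$ and are realized by
ordinary handle slides. The critical points which do not belong to $D_*$ then
come in pairs, with incidence matrices $I-A$, $\|A\|<1$ (Section~\ref{s:real}).
\item Finitely many Whitney moves in compact level sets arrange that the
leading term $I$ counts trajectories without cancellation. This is where $CC^1$
is needed (Section~\ref{s:match}).
\item We add a closed 1-form to a large multiple of the differential of the
function. All pairs then satisfy Morse's cancellation criterion, with disjoint
supports (Section~\ref{s:nov}).
\end{enumerate}
We use only classical handle theory, listed in Section~\ref{s:tools}, and the
formal properties of torsion \cite{MiW}. No result on the homotopy type of the
Novikov complex is needed.

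Several ingredients have a history. The passage from a function to a form in
(3) is a trick of Latour \cite[Lm.2.28]{La}, used in \cite[App.A]{Sc} to
identify the homotopy type of the Novikov complex. We cancel by Laudenbach's
form of Morse's theorem \cite{Lau}, which Moraga Ferr\'andiz \cite{Mo} has
applied to closed 1-forms. The way loops are pushed down in
Section~\ref{s:match} comes from the criteria for $\Sigma^1$ and $\Sigma^2$ in
\cite{BNS,Re}, and the idea that $CC^1$ makes the Whitney trick possible is in
\cite{La,Sc}. Lemma~\ref{algebra} is a variant of a classical stabilization
argument \cite{Wh,CS}. The algebraic elimination of pairs of generators is
familiar from Farber and Ranicki \cite{FR}, Farber \cite{Fa} and Forman
\cite{Fo}. Our contribution is the reduction to ordinary handle theory in
Propositions~\ref{whitney} and~\ref{cancel}.

\subsection*{Notation}

Throughout, $n=\dim M\geq6$, $G=\pi_1(M)$, and a tilde denotes the preimage in
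the universal cover $\tilde M$. Functions and vector fields keep their names
when lifted.

The ring $\Lambda$ consists of the formal sums $a=\sum a_g\,g$ with
$a_g\in\mathbb Z$ which, for each $r$, have only finitely many nonzero terms
with $\chi(g)\geq r$. Put $\|a\|=\max\{\exp\chi(g)\,|\,a_g\neq0\}$ and
$\|0\|=0$. The norm of a vector or matrix is the largest norm of an entry. Then
$\|A+B\|\leq\max\{\|A\|,\|B\|\}$ and $\|AB\|\leq\|A\|\,\|B\|$, and $\ZG$ is
dense in $\Lambda$. If $\|A\|<1$, the geometric series gives $(I-A)^{-1}=I-A'$
with $\|A'\|\leq\|A\|$. The units $\pm g(1-a)$ with $g\in G$ and $\|a\|<1$ form
a group, and $\Wh(G;\chi)$ is the quotient of $K_1(\Lambda)$ by its image.
\emph{Simple} means having zero torsion in $\Wh(G;\chi)$. A matrix $I-A$ with
$\|A\|<1$ is simple, because row reduction makes it diagonal with entries of
the form $1-a$. Ranks of free modules are well defined, since $\Lambda$ maps to
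the commutative Novikov ring of $\chi(G)$.

A \emph{gradient} of a Morse form $\omega$ is a vector field $v$ with
$\omega(v)>0$ away from the zeros, such that each zero has coordinates in which
$\omega=d(-|x|^2+|y|^2)$ and $v=(-x,y)$. It is \emph{transverse} if all stable
manifolds $W^s(p,v)$ are transverse to all unstable manifolds $W^u(q,v)$. Each
zero $p$ comes with a lift to $\tilde M$, also called $p$, and an orientation
of $W^s(p,v)$, which coorients $W^u(p,v)$. A \emph{trajectory} is a flow line
of $-v$ in $\tilde M$. The boundary of $C_*(\omega,v)$ is
$\partial p=\sum_q[p:q]\,q$, where $q$ has index one less than $p$ and the
coefficient of $g$ in $[p:q]$ is the signed number of trajectories from $p$ to
$gq$. This is the intersection number of $W^u(gq,v)$ with the attaching sphere
of $p$, the boundary of a disc about $p$ in $W^s(p,v)$.

For a Morse function $f:M\to\R$ the same definition gives a $\ZG$-complex
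$C_*(f,v)$. It is the cellular complex of the lifted handle decomposition, and
it is simple chain homotopy equivalent to $C^\Delta_*(\tilde M)$ over $\ZG$
\cite[\S9]{MiW}.

\section{Controlled connectivity}\label{s:cc}

Let $X$ be a simply connected free $G$-CW complex with finite quotient. A
\emph{control function} is a continuous $h:X\to\R$ with $h(gx)=h(x)+\chi(g)$.

\begin{defi}
The homomorphism $\chi$, or the class $\alpha$, is $CC^1$ if $\chi\neq0$ and
for each $r>0$ there is a $\lambda\geq0$ with the following property. For all
$s\in\R$ and $i=0,1$, each map $S^i\to\{|h-s|\leq r\}$ extends to a map
$D^{i+1}\to\{|h-s|\leq r+\lambda\}$.
\end{defi}

The condition is symmetric in $\chi$ and $-\chi$, and it does not depend on $X$
or $h$. Indeed, the 2-skeleta of two such complexes admit equivariant cellular
maps in both directions, and on the 1-skeleta the composites are equivariantly
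homotopic to the inclusions. By cocompactness these maps and homotopies, as
well as cellular approximation, change the values of control functions by a
bounded amount.

\begin{lem}\label{half}
If $\chi$ is $CC^1$, there is a $\mu\geq0$ such that for all $s\in\R$ and
$i=0,1$, each map $S^i\to\{h\leq s\}$ extends to $D^{i+1}\to\{h\leq s+\mu\}$.
\end{lem}

\begin{proof}
By the comparison just made we may take $X=\tilde M$ with $h$ smooth. After a
small homotopy the map is smooth, has image in $\{h<s+1\}$, and extends
smoothly over $D^{i+1}$. Choose a regular value $s'\in(s+1,s+2)$ of $h$ on this
disc. If $i=1$, consider the subdiscs bounded by the outermost circles on which
$h=s'$. If $i=0$, consider the interval between the first and the last point
with $h=s'$, if there are any. Outside these sets $h\leq s'$. On them we
redefine the map, using $CC^1$ at the level $s'$ with $r=1$. Thus
$\mu=\lambda+3$ works.
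\end{proof}

\section{Changing a Morse function}\label{s:tools}

Call a Morse function $f:M\to\R$ \emph{ordered} if critical points of larger
index have larger values. We then write $V_k$ for a regular level separating
the indices $\leq k$ from the indices $>k$. For $2\leq k\leq n-3$ we have
$\pi_1(V_k)=G$, since $M$ arises from $V_k\times[0,1]$ by attaching handles of
index at least 3. We use the following classical facts.

\begin{description}
\item[Rearrangement and isotopy] \cite[\S4, Th.5.2]{Mi}. Keeping a transverse
gradient fixed, one can give the critical points any values for which $f$ is
ordered. An isotopy of the attaching spheres in a regular level can be realized
by changing the gradient in a collar of that level. A small perturbation makes
a gradient transverse, and we apply one tacitly after each move.

\item[Birth] \cite[Lm.8.2]{Mi}. Near a generic point of $V_k$ one can create a
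pair of critical points of indices $k+1$ and $k$. This adds the summand
$\ZG\xrightarrow{1}\ZG$ to $C_*(f,v)$.

\item[Handle slide] \cite[Th.7.6]{Mi}, \cite{Ke}. Let $W=f^{-1}[a,b]$ be a
cobordism with indices in $[2,n-2]$ whose regular levels have connected
preimages in $\tilde M$. If $p\neq p'$ are critical points of equal index in
$W$ and $g\in G$, the change of basis $p\mapsto p\pm gp'$ can be realized by
changing $f$ and $v$ inside $W$.

\item[Whitney move] \cite[Th.6.6, Lm.6.7]{Mi}. Let $S$ and $B$ be transverse,
properly embedded submanifolds of complementary dimensions, with $S$ oriented,
$B$ cooriented, $\dim S\geq2$ and $\dim B\geq3$. Let $x,y\in S\cap B$ have
opposite signs. Let $\Delta$ be a Whitney disc, that is, an embedded 2-disc
bounded by arcs from $x$ to $y$ in $S$ and in $B$ which contain no other
intersection point, leaving $S$ and $B$ normally, with interior disjoint from
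$S\cup B$. Then an isotopy of $S$, supported in any given neighborhood of
$\Delta$, removes $x$ and $y$ and makes no other change to $S\cap B$.

\item[Cancellation] \cite{Lau}. Let $h$ be a Morse function with gradient $v$
on a manifold without boundary. Suppose that $W^s(p,v)$ and $W^u(q,v)$ meet
transversely in a single trajectory, and that for some $\varepsilon>0$ all
other trajectories from $p$ cross the level $h(q)-\varepsilon$. Suppose that
the closure $K$ of $W^s(p,v)\cap\{h\geq h(q)-\varepsilon\}$ is compact. Then
$h$ can be changed in any given neighborhood of $K$ so that $p$ and $q$
disappear and no new critical point arises.
\end{description}

The last statement is given in \cite{Lau} for closed manifolds. To obtain our
form, extend $h$ and $v$ from a compact neighborhood of $K$ to its double.

\subsection*{Matchings}

\begin{defi}
Let $f$ be ordered and $v$ a transverse gradient. A \emph{matching in degree
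$k$} consists of distinct critical points $p_1,\dots,p_m$ of index $k+1$ and
$q_1,\dots,q_m$ of index $k$, $m\geq0$, such that
\[([p_j:q_l])_{j,l}=I-A\quad\text{with}\quad\|A\|<1.\]
We call the $p_j$ \emph{upper} and the $q_j$ \emph{lower} points. The matching
is \emph{geometric} if for each $j$ exactly one trajectory runs from $p_j$ to
the set $\{gq_l\,|\,\chi(g)\geq0,\ 1\leq l\leq m\}$. This trajectory then ends
at $q_j$.
\end{defi}

Reversing a trajectory from $p_j$ to $gq_l$ and translating it gives a path
from $q_l$ to $g^{-1}p_j$. So with suitable orientations, a (geometric)
matching in degree $k$ for $(f,v,\chi)$ is a (geometric) matching in degree
$n-k-1$ for $(-f,-v,-\chi)$. We refer to this as duality.

\section{Relations between matchings and controlled connectivity}\label{s:match}

In this section $\chi$ is $CC^1$. We first match the critical points of index
$0$, $1$, $n-1$ and $n$.

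\begin{defi}
An ordered Morse function with a transverse gradient is \emph{prepared} if it
has one minimum, one maximum, and regular values $a<b$ such that
\begin{enumerate}
\item the critical points in $M_-=\{f\leq a\}$ are partitioned into geometric
matchings in degrees $0$ and $1$;
\item the critical points in $M_+=\{f\geq b\}$ are partitioned into geometric
matchings in degrees $n-2$ and $n-1$;
\item the critical points in $W=f^{-1}[a,b]$ have indices in $[2,n-2]$.
\end{enumerate}
\end{defi}

For an ordered function with one minimum, let $X$ be the simply connected
2-complex given by the lifted handles of index $\leq2$. Its 1-skeleton $X^1$ is
a Cayley graph of $G$. We name cells after their critical points, and we use a
control function $h$ which equals $\chi$ on the vertices and is affine on the
edges.

\begin{prop}\label{prepare}
There is a prepared pair $(f,v)$.
\end{prop}

\begin{proof}
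Start with an ordered function with one minimum and one maximum. As
$\chi\neq0$, some 1-handle is an edge from $1$ to an element $t$ with
$\chi(t)<0$. Together with the minimum it is a geometric matching in degree 0.
Call its translates $t$-edges. Let $q_1,\dots,q_m$ be the other 1-handles,
where the edge $q_j$ runs from $1$ to $g_j$.

For large $N$, Lemma~\ref{half} gives an edge path from $g_jt^N$ to $t^N$
inside $\{h<0\}$. Close it up by $t$-edges from $t^N$ to $1$, the edge $q_j$,
and $t$-edges from $g_j$ to $g_jt^N$. The resulting loop $\gamma_j$ runs once
over $q_j$, and otherwise only over $t$-edges and edges $gq_l$ with
$\chi(g)<0$.

We attach 2-handles along these loops as in \cite[Th.8.1]{Mi}. Choose circles
in $V_1$ which cross the belt spheres of the 1-handles transversely, exactly as
prescribed by the $\gamma_j$. In general position they are embedded, disjoint,
and miss the attaching circles of the 2-handles. So they flow up to $V_2$,
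where they are null-homotopic because $\pi_1(V_2)=G$. Create $m$ pairs of
critical points of indices 2 and 3 just above $V_2$. The attaching circles of
the new 2-handles $p_1,\dots,p_m$ are also null-homotopic in $V_2$. As
$\dim V_2\geq5$, they can be isotoped to the chosen circles. Lift $p_j$ so that
it is attached along $\gamma_j$. Then the $p_j$ and $q_j$ are a geometric
matching in degree 1. Moving the $p_j$ below the other critical points of index
2 gives $M_-$.

The same construction for $(-f,-v,-\chi)$ gives $M_+$. It creates only critical
points of indices $n-2$ and $n-3\geq3$, and does not disturb $M_-$.
\end{proof}

\begin{lem}\label{simply}
Let $(f,v)$ be prepared and let $Q$ be a set of critical points of index 2 in
$W$. Let $Y$ be obtained from $X$ by deleting the open 2-cells $gq$ with
$q\in Q$ and $\chi(g)\geq0$. Then $Y$ is simply connected.
\end{lem}

\begin{proof}
The function $h$ is bounded below on the deleted cells. So there is an $s$ with
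$\{h\leq s+\mu\}\subset Y$, and by Lemma~\ref{half} it suffices to homotope any
edge loop within $Y$ into $\{h\leq s\}$.

The matching in degree 0 provides the $t$-edges. They form disjoint lines on
which $h$ is monotone. Every other edge is of the form $gq_j$, where
$(p_j,q_j)_j$ is the matching in degree 1. Pushing $gq_j$ across the 2-cell
$gp_j\subset Y$ replaces it by $t$-edges and edges $g'q_l$ with
$\chi(g')\leq\chi(g)-\varepsilon$, for a fixed $\varepsilon>0$. After finitely
many rounds of such pushes, all edges of the loop other than $t$-edges lie in
$\{h\leq s\}$. Each run of $t$-edges between two of these lies in
$\{h\leq s\}$ as well, once its backtracking is removed. A loop consisting only
of $t$-edges lies in a line and is already contractible.
\end{proof}

\begin{prop}\label{whitney}
Let $(f,v)$ be prepared and $2\leq k\leq n-3$. Any matching in degree $k$
inside $W$ can be made geometric by changing $v$ near $V_k$. This changes
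neither $C_*(f,v)$ nor the numbers of trajectories between other consecutive
indices.
\end{prop}

\begin{proof}
We only use isotopies of attaching spheres in $V=V_k$, so the second assertion
is automatic. Duality turns the case $k=n-3$ into the case $k=2$, and we may
assume $k\leq n-4$. Let $S_j\subset\tilde V$ be the attaching sphere of $p_j$.
Let $B\subset\tilde V$ be the union of the belt spheres of the $gq_l$ with
$\chi(g)\geq0$. Then $\dim S_j=k\geq2$ and $\dim B=n-k-1\geq3$.

We claim that $\tilde V-B$ is simply connected. For $k\geq3$ this holds because
$\tilde V$ is simply connected and $B$ has codimension $k$. Let $k=2$. Then
$\tilde V$ arises from $\tilde V_1$ by removing tubes about the attaching
circles of the 2-handles and gluing in copies of $D^2\times S^{n-3}$. Removing
the tubes does not change $\pi_1(\tilde V_1)=\pi_1(X^1)$. Each copy of
$D^2\times S^{n-3}$ kills its attaching circle, unless its belt sphere
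$0\times S^{n-3}$ is deleted, in which case only a collar is added. Hence
$\pi_1(\tilde V-B)=\pi_1(Y)$ for $Q=\{q_1,\dots,q_m\}$, and Lemma~\ref{simply}
proves the claim.

If the matching is not geometric, some $S_j$ meets some component of $B$ in two
points of opposite sign. Join them by an arc in $S_j$ whose interior misses all
belt spheres, and by an arc in $B$ whose interior misses all attaching spheres.
The resulting loop projects injectively to $V$. Push it off $S_j\cup B$ along a
thin collar and fill it in $\tilde V-B$. Since $2+2<n-1$ and $2+k<n-1$, general
position gives a Whitney disc $\Delta$ for $S_j$ and $B$ which projects
injectively to $V$ and whose interior misses all lifted attaching spheres of
index $k+1$.

Perform the Whitney move in a neighborhood of $\Delta$ which projects
injectively to $V$ and meets no lifted attaching sphere except $S_j$. It
descends to an isotopy of the attaching spheres in $V$, and it removes two
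points from the finite set $(S_1\cup\dots\cup S_m)\cap B$. For $k=2$ it may
create intersections with belt spheres outside $B$, but these play no role in
the definition of a geometric matching. After finitely many moves the matching
is geometric.
\end{proof}

\section{The Novikov complex of a matching}\label{s:nov}

The next proposition is our only construction with closed 1-forms. It does not
use controlled connectivity.

\begin{prop}\label{cancel}
Let $f$ be ordered and $v$ a transverse gradient. Suppose we are given pairwise
disjoint geometric matchings, one in each degree. Let $P$, $Q$ and $Z$ be the
sets of upper, lower and unmatched critical points. Then there are a Morse form
$\omega$ representing $\alpha$, whose zeros are the points of $Z$ with the same
indices, a transverse $\omega$-gradient $w$, and a chain map
\[\pi:\Lambda\otimes_{\ZG}C_*(f,v)\to C_*(\omega,w)\]
with $\pi(z)=z$ for $z\in Z$ and $\pi(p)=0$ for $p\in P$.
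\end{prop}

\begin{proof}
Let subscripts denote indices. Rearrange $f$ to take the values $3k-1$, $3k$
and $3k+1$ on $P_k$, $Z_k$ and $Q_k$ respectively. The critical points in
\[N_k=f^{-1}[3k+\tfrac12,\,3k+\tfrac52]\]
are then exactly those of the matching in degree $k$.

\step{Step 1: The form}
Choose a smooth control function $u:\tilde M\to\R$ which vanishes near the
chosen lifts of the critical points. The form $du$ descends to $M$ and vanishes
near the critical points, so $|du(v)|\leq c\,df(v)$ for some $c>0$. Put
$h=u+4cf$. Then
\begin{equation}\label{drop}
dh(v)\geq3c\,df(v),\qquad h(gx)=4cf(x)+\chi(g)
\quad\text{for each critical point }x.
\end{equation}
In particular $h$ has the same critical points as $f$, and $v$ is a gradient of
$h$, as one sees by rescaling the Morse coordinates.

Let $(p,q)$ be a matched pair in degree $k$, so that $h(p)-h(q)=4c$. Apart from
the trajectory from $p$ to $q$, there are two kinds of trajectories from $p$.
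Finitely many end at points $gq'$ with $q'\in Q_k$ and $\chi(g)<0$, where
$h=h(q)+\chi(g)$. The others reach the level $f=3k+\frac12$, where
$h\leq h(p)-\frac92c=h(q)-\frac c2$ by (\ref{drop}). Choose $\varepsilon>0$
smaller than $\frac c2$ and all these numbers $-\chi(g)$. Then both kinds cross
the level $h(q)-\varepsilon$.

The closure of $W^s(p,v)\cap\tilde N_k$ is compact, and is obtained by adding
the stable discs of $q$ and of the points $gq'$ above. The discs of the $gq'$
lie in $\{h<h(q)-\varepsilon\}$. So the closure $K_p$ of
$W^s(p,v)\cap\{h\geq h(q)-\varepsilon\}$ is a compact subset of the interior of
$\tilde N_k$, and
\[K_p\subset W^s(p,v)\cup W^s(q,v).\]
Distinct critical points in $\tilde M$ have disjoint stable manifolds. Hence
the sets $gK_p$, for $g\in G$ and $p\in P$, are pairwise disjoint, and by
compactness so are the translates of small neighborhoods of the $K_p$. Cancel
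each pair in such a neighborhood and extend the change equivariantly. We get a
control function $h'$, and $dh'$ descends to a Morse form $\omega$ representing
$\alpha$ with zero set $Z$. The difference $h'-h$ descends to a function on $M$
supported in the interiors of the $N_k$. In particular it is bounded.

\step{Step 2: The gradient}
By a partition of unity, choose an $\omega$-gradient $w$ which equals $v$
outside a compact subset of the interiors of the $N_k$. The flow of $-w$
crosses the levels $f=3k\pm\frac12$ only downwards. For $k=0,1,\dots$ in turn,
Sard's theorem gives a small isotopy of the top level of $N_k$ which makes the
attaching spheres of $Z_{k+1}$ transverse to all unstable manifolds coming from
below. Realize it by a change of $w$ in a collar inside $N_k$, small enough to
keep $\omega(w)>0$. Later changes take place higher up and do not spoil this.
So we may assume that $w$ is transverse.

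\step{Step 3: The boundary}
Write $\partial$ and $\partial^w$ for the boundaries of $C_*(f,v)$ and
$C_*(\omega,w)$. The matrix of a matching is invertible over $\Lambda$, so
$Z_k\cup P_k\cup\partial P_{k+1}$ is a basis of $\Lambda\otimes C_k(f,v)$.
Define
\[\pi(z)=z,\qquad\pi(p)=0,\qquad\pi(\partial p)=0.\]
Both $\pi\partial$ and $\partial^w\pi$ vanish on $p$ and on $\partial p$. It
remains to show that $\pi\partial z=\partial^wz$ for $z\in Z_{k+1}$.

The set $U=\{f\leq3k+\frac52\}\subset\tilde M$ consists of the lifted handles
of index $\leq k$ and those of $P_{k+1}$. The homology class of a generic map
$\sigma:S^k\to U$ is represented by the cellular cycle
\[\zeta(\sigma)=\sum_y\bigl(\sigma\cdot W^u(y,v)\bigr)\,y\ \in\ C_k(f,v),\]
where $y$ runs over the critical points of index $k$ in $\tilde M$. A homotopy
in $U$ changes $\zeta(\sigma)$ by a $\ZG$-combination of $\partial P_{k+1}$, so
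it does not change $\pi\zeta(\sigma)$. For the attaching sphere
$\sigma_0\subset\partial U$ of $z$, which is the same for $v$ and $w$, we have
$\zeta(\sigma_0)=\partial z$.

Let $\sigma_T\subset U$ be the image of $\sigma_0$ under the flow of $-w$ at
time $T$. A point of $\sigma_T\cap\tilde N_k$ has stayed in $\tilde N_k$ all
this time, and $\omega(w)$ has a positive lower bound on the compact set $N_k$.
So for any $R>0$ we can take $T$ so large that
\begin{equation}\label{low}
h'<-R\quad\text{and}\quad h<-R\qquad\text{on }\sigma_T\cap\tilde N_k.
\end{equation}
Let $y=gx$ with $x\in Z_k\cup Q_k$ and $\chi(g)\geq-R$. Then $h(y)\geq-R$, so
by (\ref{low}) the manifold $W^u(y,v)$ can meet $\sigma_T$ only in the region
$f<3k+\frac12$. If $x\in Q_k$, it does not enter this region and so misses
$\sigma_T$. If $x\in Z_k$, then $h'(y)=h(y)$, so $W^u(y,w)$ too meets
$\sigma_T$ only in this region, and there it coincides with $W^u(y,v)$. In this
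case the intersections are transverse and
\[\sigma_T\cdot W^u(y,v)=\sigma_T\cdot W^u(y,w)=\sigma_0\cdot W^u(y,w),\]
which is the coefficient of $y$ in $\partial^wz$. A small perturbation making
$\sigma_T$ generic preserves (\ref{low}) and these intersection numbers.
Therefore, modulo the span of $P_k$,
\[\zeta(\sigma_T)=\partial^wz+r\quad\text{with}\quad\|r\|<\exp(-R).\]
Applying $\pi$ gives $\|\pi\partial z-\partial^wz\|\leq\|\pi\|\exp(-R)$. As $R$
is arbitrary, $\pi\partial z=\partial^wz$.
\end{proof}

\begin{rema}
Write $\partial_{PQ}$ for the matrix $([p:q])$ with $p\in P_{k+1}$ and
$q\in Q_k$, and similarly for the other blocks of $\partial_{k+1}$. These are
matrices over $\ZG$, and the proposition gives the exact formula
\[\partial^w_{k+1}=\partial_{ZZ}-\partial_{ZQ}\,\partial_{PQ}^{-1}\,
\partial_{PZ}.\]
\end{rema}

\section{Realization of a chain complex}\label{s:real}

It remains to find matchings whose unmatched points correspond to the basis of
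$D_*$. For this we need one algebraic lemma. In the lemma, complexes are
finitely generated, free and based over $\Lambda$, and concentrated in degrees
$2,\dots,n-2$. A complex is \emph{trivial} if it is a direct sum of complexes
$\Lambda\xrightarrow{1}\Lambda$.

\begin{lem}\label{algebra}
If $D$ and $C$ are simple chain homotopy equivalent, there is a chain
isomorphism $\theta:D\oplus E\to C\oplus F$ such that
\begin{enumerate}
\item $F$ is trivial, and $E$ is a direct sum of complexes
$\Lambda\xrightarrow{1-a}\Lambda$ with $\|a\|<1$;
\item each $\theta_i$ is a product of elementary matrices and diagonal matrices
with entries in $\pm G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi:D\to C$ be a simple equivalence. Let $F$ be the sum of the complexes
$D_i\xrightarrow{1}D_i$, placed in degrees $i+1$ and $i$, for $2\leq i\leq n-3$.
Define a chain equivalence $\psi:D\to C\oplus F$ by
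\[\psi_i(d)=(\phi d,\,d,\,\partial d)\quad\text{for }i\leq n-3,\qquad
\psi_{n-2}(d)=(\phi d,\,\partial d).\]
It is split injective in every degree. In the top degree this holds because a
homotopy inverse $\phi'$ and a homotopy $H$ give $d=\phi'\phi d+H\partial d$.
The cokernel of $\psi$ is thus acyclic and consists of stably free modules. By
induction from the bottom, it is a sum of two-term complexes
$J_i\xrightarrow{1}J_i$ with $J_i$ stably free. Lifting the upper copy of each
$J_i$ to $C\oplus F$ splits off the cokernel as a chain complex. After adding
trivial summands to $F$ we may assume that the $J_i$ are free. We obtain an
isomorphism $\theta:D\oplus E\to C\oplus F$ with $E$ and $F$ trivial. Its
component $D\to C$ is $\phi$, so
\begin{equation}\label{torsion}
\sum_i(-1)^i[\theta_i]=0\in\Wh(G;\chi).
\end{equation}

For $i=2,\dots,n-3$ in turn, add to both sides a trivial complex in degrees
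$i+1$ and $i$ of the size of $\theta_i$, and extend $\theta$ by the matrix
$\theta_i^{-1}$ in both degrees. This preserves (\ref{torsion}) and achieves
$[\theta_i]=0\in K_1(\Lambda)$. At the end (\ref{torsion}) says that
$[\theta_{n-2}]=[\pm g(1-a)]\in K_1(\Lambda)$ for some $g\in G$ and $\|a\|<1$.

In degrees $n-2$ and $n-3$, add $\Lambda\xrightarrow{(1-a)^{-1}}\Lambda$ to $E$
and $\Lambda\xrightarrow{1}\Lambda$ to $F$. Extend $\theta$ by $(1-a)^{-1}$ in
degree $n-2$ and by $1$ in degree $n-3$. Now (1) holds, and every
$[\theta_i]\in K_1(\Lambda)$ is represented by an element of $\pm G$. By the
definition of $K_1$, (2) holds once we add enough trivial summands to both
sides and extend $\theta$ by the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a prepared pair $(f,v)$ by Proposition~\ref{prepare}. Let $C$ be the
subquotient of $\Lambda\otimes C_*(f,v)$ generated by the critical points in
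$W$. The subcomplex belonging to $M_-$ and the quotient complex belonging to
$M_+$ are each an extension of two complexes of the form
$\Lambda^m\xrightarrow{I-A}\Lambda^m$ with $\|A\|<1$. They are therefore
acyclic with zero torsion. Hence $C$ is simple chain homotopy equivalent to
$\Lambda\otimes C_*(f,v)$, and so to $D$. Take $E$, $F$ and $\theta$ from
Lemma~\ref{algebra}. Let $\partial^0$ be the boundary of $D\oplus E$, and fix
$\delta$ with
\[0<\delta\leq\exp L,\qquad\delta\,\|\partial^0\|<1.\]

\step{Step 1: Handle slides}
Births in $W$ replace $C$ by $C\oplus F$, which we call $C$ again. In the
factorization of $\theta_i$, replace the off-diagonal entries of the elementary
matrices by nearby elements of $\ZG$, and call the product $T_i$. The inverse
of an elementary matrix depends continuously on its entry, so we can arrange
$\|I-T_i^{-1}\theta_i\|<\delta$. The regular levels in $W$ have connected
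preimages in $\tilde M$, because all critical points of index $\leq1$ lie below
them and all those of index $\geq n-1$ lie above. So the changes of basis $T_i$
are realized by handle slides in $W$ and by changes of lifts and orientations.
The pair $(f,v)$ stays prepared. In the new bases
\[\theta_i=I-B_i\quad\text{with}\quad\|B_i\|<\delta.\]
We identify the critical points in $W$ with the basis of $D\oplus E$
accordingly. The boundary of $C$ is $\partial=\theta\partial^0\theta^{-1}$, so
\begin{equation}\label{close}
\|\partial-\partial^0\|\leq\delta\,\|\partial^0\|<1.
\end{equation}

\step{Step 2: Cancellation}
Each summand of $E$ has an upper generator $p$ and a lower generator $q$. By
(\ref{close}),
\begin{equation}\label{pair}
\partial p=q+r\quad\text{with}\quad r\in C,\ \|r\|<1.
\end{equation}
So the generators of $E$ form matchings in degrees $2,\dots,n-3$. Make them
geometric by Proposition~\ref{whitney}. Apply Proposition~\ref{cancel} to them
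together with the matchings in $M_\pm$. We obtain $\omega$, $w$ and $\pi$, and
the zeros of $\omega$ are the basis elements of $D$. The map $\pi$ vanishes on
the subcomplex belonging to $M_-$, which is spanned by upper points and their
boundaries. It therefore induces a chain map $\pi:C\to C_*(\omega,w)$.

\step{Step 3: The isomorphism}
This induced map has $\|\pi\|\leq1$. Indeed, $\pi$ fixes the generators of $D$
and kills the upper generators of $E$. If $\|\pi\|>1$, the norm would thus be
attained at a lower generator $q$. But $\pi\partial p=0$ and (\ref{pair}) give
$\|\pi(q)\|=\|\pi(r)\|<\|\pi\|$.

Let $\varphi=\pi\circ\theta|_D:D_*\to C_*(\omega,w)$. This is a chain map, and
for a basis element $d$ of $D_i$ we have $\varphi(d)=d-\pi(B_id)$. Thus
$\varphi_i=I-A_i$ with $\|A_i\|\leq\|B_i\|<\exp L$. Since $\exp L<1$, each
$\varphi_i$ is invertible and simple.
\end{proof}

Taking $D_*=0$ we recover the existence part of Latour's theorem \cite{La}.

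\begin{coro}
Let $M$ be a closed connected smooth manifold of dimension at least $6$. If
$\alpha\in H^1(M;\R)$ is $CC^1$ and $\Lambda\otimes_{\ZG}C^\Delta_*(\tilde M)$
is acyclic with zero torsion in $\Wh(G;\chi)$, then $\alpha$ is represented by
a closed 1-form without zeros.
\end{coro}

\end{document}
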